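\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\BG}[1]{\mathbb B_{#1}}
\newcommand{\tree}{\mathcal T}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Aff}{Aff}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Products of pairs of Dehn twists on arbitrary surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Degtyarev and Salepci proved that an element of the modular group has at most
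two Hurwitz classes of factorizations into two Dehn twists. We show that the
same bound holds in the mapping class group of every compact oriented surface
and in every braid group, and we describe the elements attaining it. The bound
persists for positive powers of twists and, for pseudo-Anosov classes, for
arbitrary positive multitwists. For two prescribed exponents of opposite signs
the sharp bound is three.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}
A Lefschetz fibration over a disk is recorded by the list of the Dehn twists
about its vanishing cycles, whereas its boundary remembers only their product.
We ask how much of a list of length two can be recovered from the product.

Let $S$ be a compact connected oriented surface, possibly with boundary and
with finitely many marked interior points. Its mapping class group $\Map(S)$
fixes the boundary pointwise and the set of marked points as a whole. A
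\emph{curve} is an isotopy class of simple closed curves not bounding a disk
with at most one marked point. We write $T_a$ for the right-handed Dehn twist
about~$a$ and $i(a,b)$ for the geometric intersection number, and we say that
$a,b$ \emph{intersect} if $i(a,b)>0$. Groups act on the left.

\begin{definition}
A \emph{twist} is an element $T_a^k$ with $k\ge1$. A \emph{positive
multitwist} is a nonempty product of twists about disjoint curves. A
\emph{$2$-factorization} of $f\in\Map(S)$ is a pair of twists $(x,y)$ with
$xy=f$. Two tuples of elements of a group are \emph{strongly equivalent} if
they are related by \emph{Hurwitz moves}
$(\dots,x,y,\dots)\mapsto(\dots,y,y^{-1}xy,\dots)$ and their inverses. They
are \emph{weakly equivalent} if simultaneous conjugation is also allowed.
\end{definition}

For the torus and exponents $k=1$, Degtyarev and Salepci
\cite[Theorems 1.4--1.6]{DS} found the elements having a $2$-factorization,
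proved that there are at most two classes, and showed that weak and strong
equivalence differ for one conjugacy class only. Their results apply equally
to the braid group~$\BG3$. Orevkov gave another proof of the bound
\cite[Theorem~3]{O1} and described the Hurwitz orbits of any length in~$\BG3$
\cite{O1,O2}; further examples are due to Auroux~\cite{Au}. In $\BG n$,
products of two conjugates of powers of the generators can be recognized
algorithmically~\cite{O3}, but we are not aware of any earlier bound on the
number of their factorizations for $n\ge4$, or on surfaces of higher genus.
For longer factorizations no bound is possible: Baykur and Van
Horn-Morris~\cite{BV} found infinitely many weak classes of length four
already in~$\BG4$.

\subsection{Principal results}
The bound of \cite{DS} turns out to depend neither on the surface nor on the
exponents.

\begin{theorem}\label{th.two}
Let $f\in\Map(S)$ be an element that is not itself a twist. The factorizations
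$f=T_a^kT_b^l$, with all $k,l\ge1$ counted together, form at most two strong
equivalence classes. The unordered pair $\{k,l\}$ and the number $i(a,b)$
depend on~$f$ only.
\end{theorem}

If $f$ is a twist about~$c$, then $a=b=c$ (see Lemma~\ref{lem.support}). Hence
\emph{every} mapping class has at most two classes of factorizations into two
Dehn twists. The same holds for half-twists in~$\BG n$, see
Corollary~\ref{cor.braid}.

The next theorem says that the exceptional element of \cite{DS} remains the
only one.

\begin{theorem}\label{th.weak}
Let $f=T_a^kT_b^l$ be as in Theorem~\ref{th.two}. It has two
$2$-factorizations that are weakly but not strongly equivalent if and only if
$k=l=1$, $i(a,b)=2$, and $a,b$ lie in an unmarked one-holed torus in~$S$.
\end{theorem}

All coincidences come from one family of identities in a free group. For
coprime integers $n\ge1$ odd and $p$ even, put
$\epsilon_j=(-1)^{\lfloor jp/n\rfloor}$ and
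\[
W=y^{\epsilon_1}x^{\epsilon_2}\cdots y^{\epsilon_{n-2}}x^{\epsilon_{n-1}},
\qquad V_{p/n}(x,y)=x\cdot WyW^{-1}.
\]
Words of this shape are familiar from two-bridge knot groups~\cite{Ri}. The
first nontrivial one is $V_{2/3}=xyx^{-1}yxy^{-1}$, and its second
factorization is $xyx^{-1}\cdot yxy^{-1}$.

\begin{theorem}\label{th.list}
Let $f=T_a^kT_b^l$ be as in Theorem~\ref{th.two}.
\begin{enumerate}
\item For any $2$-factorizations $(x_1,y_1)$, $(x_2,y_2)$ of~$f$, the tuple
$(x_1,y_1,y_2^{-1},x_2^{-1})$ is strongly equivalent to $(x,y,y^{-1},x^{-1})$
for some twists $x,y$.
\item There are two strong equivalence classes if and only if
$kl\,i(a,b)^2\ge4$ and $f=V_{p/n}(x,y)$ for some twists $x,y$ and some $p/n$
with $n\ge3$.
\end{enumerate}
\end{theorem}

We also determine what happens for multitwists and for exponents of opposite
signs. Anosov classes of the torus are counted as pseudo-Anosov.

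\begin{theorem}\label{th.multi}
A pseudo-Anosov class on a closed surface with marked points has at most two
strong equivalence classes of factorizations into two positive multitwists.
\end{theorem}

\begin{theorem}\label{th.mixed}
Fix $k,l\ge1$ and $f\in\Map(S)$. The factorizations $f=T_a^kT_b^{-l}$ with
intersecting $a,b$ form at most three strong equivalence classes. Three classes
can occur only if $k=l\le2$, and they do occur for $k=l=1$.
\end{theorem}

The main step is the following statement, which is false without discreteness.
There are two conjugacy classes of parabolic elements in $\PSL(2,\R)$; we call
one of them \emph{positive}.

\begin{theorem}\label{th.Fuchs}
An element of a discrete subgroup $G\subset\PSL(2,\R)$ has at most two strong
equivalence classes of factorizations into two non-commuting positive parabolic
elements of~$G$.
\end{theorem}

Its proof has two parts. The first is a Markov type descent for a pair of
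factorizations. It is akin to the mutations in \cite[\S5]{Au} and to Yang's
trace reduction for the four-punctured sphere~\cite{Ya}. The second excludes a
third factorization by a count on a planar tree. It builds on the
para-symmetries and anchors of \cite{DS} and on Orevkov's idea of examining the
two closest axes \cite[Lemma~9]{O1}. The passage to mapping class groups uses
Thurston's construction~\cite{Th}.

\subsection{Contents of the paper}
Section~\ref{S.par} proves Theorem~\ref{th.Fuchs}. In Section~\ref{S.flat} we
attach a flat surface to a product of two twists and show that it does not
depend on the factorization. The remaining theorems are proved in
Section~\ref{S.main}, which also contains an existence criterion.
Section~\ref{S.appl} treats braids and Lefschetz fibrations.

\section{Pairs of parabolic elements}\label{S.par}

\subsection{The conic of factorizations}
Let $\pair{\cdot}{\cdot}=\pm\det$ be an area form on~$\R^2$. For $u\ne0$ put
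\[
t_u(z)=z+\pair zu u .
\]
The positive parabolic elements are the images of the matrices $t_u$ in
$\PSL(2,\R)$. Such an element determines $u$ up to sign, and
$Mt_uM^{-1}=t_{Mu}$ for $M\in\SL(2,\R)$. The \emph{index} of the pair
$(t_u,t_v)$ is $|\pair uv|$; it vanishes exactly when the two elements commute.
In this section a \emph{factorization} is always a pair of positive parabolic
elements. We use two classical facts:
\begin{itemize}
\item in a discrete group every nonzero index is at least~$1$ (Shimizu's
lemma~\cite{Sh});
\item a pair of index at least~$2$ freely generates a free subgroup of
$\PSL(2,\R)$ (the ping-pong lemma).
\end{itemize}

\begin{lemma}\label{lem.conic}
Let $g=t_ut_v\in\SL(2,\R)$, the sign of $v$ being chosen so that
$q:=\pair uv\ge0$.
\begin{enumerate}
\item One has $\tr g=2-q^2$. If $t_{u'}t_{v'}=\pm g$, then the sign is~$+$ and
$|\pair{u'}{v'}|=q$.
\item Let $q>0$ and $h=(1-g^{-1})/q$. Then $h\in\SL(2,\R)$, $\tr h=q$,
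$g=-h^{-2}$, and $hu=v$. The map $z\mapsto(t_z,t_{hz})$ is a bijection from
$C/{\pm1}$, where
\[
C=\{z\in\R^2:\pair z{hz}=q\},
\]
onto the set of factorizations of~$g$ in $\PSL(2,\R)$. The Hurwitz move
corresponds to $z\mapsto hz$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $gz=z+\pair zv v+(\pair zu-q\pair zv)u$. This gives the trace and the
formula
\[
\pair z{gz}=\pair zu^2+\pair zv^2-q\pair zu\pair zv .
\]
For $q\le2$ this quadratic form is nonzero and positive semidefinite. If
$t_{u'}t_{v'}=-g$, comparing traces gives $q^2+\pair{u'}{v'}^2=4$. The forms of
both $g$ and $-g$ are then nonzero and positive semidefinite, which is absurd.
This proves~(1).

Define $h$ by $hu=v$, $hv=qv-u$; it has determinant~$1$ and trace~$q$. Then
$gv=v-qu=-h^{-2}v$ and $g(hv)=-u=-h^{-2}(hv)$. So $g=-h^{-2}$, and
$h^2+1=qh$ yields $h=(1-g^{-1})/q$. Thus $h$ depends on~$g$ only, and every
factorization comes from a point of~$C$. Conversely, for $z\in C$ the same
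computation applied to $(z,hz)$ gives $t_zt_{hz}=-h^{-2}$. Finally,
$t_v^{-1}u=u-qv=-hv$, so the Hurwitz move takes $(t_u,t_v)$ to
$(t_{hu},t_{hv})$.
\end{proof}

\subsection{The descent}\label{ss.descent}
Let $(P,Q)=(t_u,t_v)$ and $(P',Q')=(t_{u'},t_{hu'})$ be factorizations of the
same element of a discrete group, of index $q>0$, that are not strongly
equivalent. The conic~$C$ is an ellipse, a pair of parallel lines, or a
hyperbola, and $h$ shifts each of its components along itself. Hence the cones
spanned by $\pm(h^ju,h^{j+1}u)$, $j\in\Z$, cover~$C$. After Hurwitz moves on
the second pair we may therefore assume that
\[
u'=\frac{su+rv}q,\qquad r=\pair u{u'}>0,\quad s=\pair{u'}v>0 .
\]
Here $r,s\ge1$ by Shimizu's lemma, and the condition $u'\in C$ reads
\begin{equation}\label{eq.Markov}
r^2+s^2+qrs=q^2 .
\end{equation}
In particular $q^2\ge q+2$, with equality only if $r=s=1$. This proves the
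following.

\begin{lemma}\label{lem.small}
In a discrete group, an element has at most one class of factorizations of
index $0<q<2$, and at most two classes of index~$2$.\qed
\end{lemma}

\begin{proposition}\label{prop.descent}
Let $(P,Q)$, $(P',Q')$ be factorizations of index $q>0$ of the same element of
a discrete group. Then $(P,Q,Q'^{-1},P'^{-1})$ is strongly equivalent to
$(P_0,Q_0,Q_0^{-1},P_0^{-1})$ for some positive parabolic elements $P_0,Q_0$.
If the two factorizations are not strongly equivalent, the index of
$(P_0,Q_0)$ can be taken less than~$q$.
\end{proposition}

\begin{proof}
For equivalent factorizations the statement is clear. Otherwise normalize them
as above. A tuple with product~$1$ is strongly equivalent to its cyclic
permutations. Using this and two Hurwitz moves, we get
\[
(P,Q,Q'^{-1},P'^{-1})\sim(P'^{-1},P,Q,Q'^{-1})
\sim(P'^{-1}PP',\,Q,\,Q^{-1}P'^{-1}Q,\,Q'^{-1}).
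\]
The last tuple again comes from two factorizations of one element, namely
\[
(P'^{-1}PP')\cdot Q=Q'\cdot(Q^{-1}P'Q).
\]
Since $P'^{-1}PP'=t_{u-ru'}$, their index is
\[
\pair{u-ru'}v=q-rs=(r^2+s^2)/q\in(0,q-1].
\]
So after finitely many such steps the two factorizations become equivalent.
\end{proof}

Hurwitz moves preserve the group generated by a tuple and permute the
conjugacy classes of the entries in that group. Hence we have a corollary.

\begin{corollary}\label{cor.conj}
In the group $\langle P,Q,P',Q'\rangle$, the elements $P',Q'$ are conjugate to
$P,Q$ in some order.\qed
\end{corollary}

\subsection{Planar trees}\label{ss.tree}
Let $G\subset\PSL(2,\R)$ be a finitely generated discrete group containing two
non-commuting parabolic elements. The quotient of the hyperbolic plane by~$G$
is a non-compact surface of finite type with finitely many cone points. Choose
in it a finite graph whose complement consists of open annuli, one for each
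end. Choose it so that all cone points are vertices and no other vertex is
monovalent. Its preimage $\tree$ is a deformation retract of the plane. Thus
$\tree$ is a locally finite planar tree without leaves, and $G$ acts on it with
finite vertex stabilizers and trivial edge stabilizers. Give all edges
length~$1$.

The components of the complement of~$\tree$ are called \emph{regions}. Each
has cyclic stabilizer and is bounded by a line of~$\tree$. A parabolic element
$P\in G$ preserves the region~$\Omega_P$ containing the small horodisks at its
fixed point, and it translates the line $\partial\Omega_P$. Different fixed
points give different regions. All positive parabolic elements turn in the same
direction. Hence we can orient the plane so that, for positive~$P$, the region
$\Omega_P$ lies to the left of the path from $Py$ to~$y$, where
$y\in\partial\Omega_P$.

Let $\gamma\subset\tree$ be an oriented line. For a vertex $y\in\gamma$ put
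\[
w(y)=\#\{\text{edges at $y$ to the left of $\gamma$}\}
-\#\{\text{edges at $y$ to the right of $\gamma$}\},
\]
and put $w=0$ at all other points of~$\gamma$. Suppose that an element of~$G$
maps one segment of~$\gamma$ onto another. At the interior points it preserves
$w$ if it respects the direction of~$\gamma$, and it changes the sign of~$w$
otherwise.

\begin{lemma}\label{lem.anchor}
Let $P$ be positive. Suppose that $\gamma$ arrives at a vertex
$Py\in\partial\Omega_P$ along an edge $Pe\not\subset\partial\Omega_P$, follows
$\partial\Omega_P$ to~$y$, and leaves along~$e$. Then $w(Py)+w(y)=2$.
\end{lemma}

\begin{proof}
Let $e_+$ and $e_-$ be the edges at~$y$ pointing to $Py$ and $P^{-1}y$. Then
$w(y)$ is computed from the path $e_+,e$ through~$y$. After applying $P^{-1}$,
the number $w(Py)$ is computed from the path $e,e_-$ through~$y$. The edge
$e_-$ is to the left of the first path, and $e_+$ is to the left of the second.
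Every edge at~$y$ other than $e,e_\pm$ is to the left of one path and to the
right of the other.
\end{proof}

\subsection{Proof of Theorem~\ref{th.Fuchs}}
Suppose that $(P_i,Q_i)=(t_{u_i},t_{hu_i})$, $i=1,2,3$, are pairwise
inequivalent factorizations of~$g$. By Lemma~\ref{lem.small} we have $q>2$, so
$h$ is hyperbolic.

\emph{Step 1: the group.}
Let $H$ be generated by the six factors. In $\PSL(2,\R)$ we have
\[
h^2=g^{-1}\in H,\qquad hP_ih^{-1}=Q_i,\qquad hQ_ih^{-1}=g^{-1}P_ig .
\]
Hence $H$ has index at most two in $G'=\langle H,h\rangle$, and $G'$ is
discrete. Let $\tree$ be a tree for~$G'$ as in subsection~\ref{ss.tree}, and
let $\Omega_i=\Omega_{P_i}$. By Corollary~\ref{cor.conj}, the elements
$P_1,P_2,P_3$ are conjugate in~$G'$. So they have the same translation length
$\lambda>0$ on~$\tree$. The element $h$ has infinite order, hence an axis
$\gamma\subset\tree$. Identify $\gamma$ with~$\R$ so that $h$ acts by
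$t\mapsto t+m$, $m>0$.

The line $\R u_i$ meets $C$ at $\pm u_i$ only. Therefore, by
Lemma~\ref{lem.conic}, the regions $\Omega_1,\Omega_2,\Omega_3$ lie in three
different $\langle h\rangle$-orbits.

\emph{Step 2: the axis.}
The matrix $\iota_i=hP_i$ maps $u_i\mapsto hu_i\mapsto-u_i$. So it is an
involution in~$G'$, and it fixes a unique vertex $z_i\in\tree$. We have
$h=\iota_iP_i^{-1}$ and $h(P_iz_i)=z_i$. Let $y_i$ be the point of
$\partial\Omega_i$ nearest to~$z_i$.

If $z_i\ne y_i$, the path
\begin{equation}\label{eq.path}
P_iz_i\to P_iy_i\to y_i\to z_i
\end{equation}
is a geodesic, and its image under~$h$ starts with $z_i\to\iota_iy_i$. Since
$\iota_i$ fixes no edge, there is no backtracking at~$z_i$. Thus
\eqref{eq.path} is a fundamental segment of~$\gamma$.

If $z_i=y_i$, the segment from $P_iz_i$ to its $h$-image lies in
$\partial\Omega_i$. Like any segment from a point to its $h$-image, it contains
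a fundamental segment of~$\gamma$, with the same direction. In this case every
edge of~$\gamma$ has a region $h^j\Omega_i$ to its left.

In both cases $\Omega_i$ is to the left of at least one edge of~$\gamma$. As
the three orbits are different, the second case does not occur. For the same
reason the $\langle h\rangle$-translates of the three segments $[P_iy_i,y_i]$,
each of length~$\lambda$, have no common edges. Let $c_i$ be the midpoint of
$[P_iy_i,y_i]$. After Hurwitz moves and renumbering,
$c_1<c_2<c_3<c_1+m$. The gaps
\[
d_1=c_3-c_2,\qquad d_2=c_1+m-c_3,\qquad d_3=c_2-c_1
\]
satisfy $d_i\ge\lambda$ and $d_1+d_2+d_3=m$.

\emph{Step 3: the count.}
The function $\mu_i(t)=w(c_i+t)+w(c_i-t)$ is even and $m$-periodic. The
involution $\iota_i$ reverses the segment
$[y_i,\iota_iy_i]=[c_i+\lambda/2,\,c_i+m-\lambda/2]$. Together with
Lemma~\ref{lem.anchor}, this gives
\begin{equation}\label{eq.mu}
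\mu_i(\lambda/2)=2,\qquad
\mu_i(t)=0\quad\text{for }\lambda/2<t<m-\lambda/2 .
\end{equation}
Put $p_i=c_1+c_2+c_3-2c_i$ and $\phi_i(t)=w(p_i+t)-w(p_i-t)$. Directly from the
definitions,
\[
\mu_1(t+d_1)-\mu_1(t-d_1)=\phi_2(t)-\phi_3(t),
\]
and the same holds after a cyclic permutation of the subscripts. Summing, we
obtain
\begin{equation}\label{eq.sum}
\sum_{i=1}^3\mu_i(t+d_i)=\sum_{i=1}^3\mu_i(t-d_i)\qquad\text{for all }t .
\end{equation}
Let $d=\min d_i$ and take $t=d-\lambda/2$. Since $2\lambda\le d+d_i<m$, all
terms on the left vanish by~\eqref{eq.mu}. On the right we have
$\mu_i(t-d_i)=\mu_i(\lambda/2+d_i-d)$, where $0\le d_i-d<m-\lambda$. This term
equals~$2$ if $d_i=d$ and~$0$ otherwise. So the right hand side of
\eqref{eq.sum} is positive, a contradiction.\qed

\section{Flat surfaces}\label{S.flat}

\subsection{Affine mapping classes}\label{ss.affine}
We use freely the basic properties of Dehn twists and the Nielsen--Thurston
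classification~\cite{FM}. In particular, a product of nonzero powers of Dehn
twists about distinct disjoint curves determines the curves and the exponents.

A \emph{flat structure} $X$ on a closed surface with marked points is one given
by a nonzero quadratic differential whose poles are simple and marked. Two flat
structures are \emph{equivalent} if they differ by an isotopy and by the action
of $\GL^+(2,\R)$ on the charts. Let $\Aff X$ be the group of mapping classes
with an affine representative, and let $D\colon\Aff X\to\PSL(2,\R)$ be the
derivative. Equivalent structures have the same group $\Aff X$ and conjugate
homomorphisms~$D$. We need the following known facts.
\begin{enumerate}
\item[(F1)] The kernel of $D$ is finite and its image is discrete
(Veech~\cite{Ve}).
\item[(F2)] An affine class with hyperbolic derivative is pseudo-Anosov, and
its eigendirections define its invariant measured foliations. By the uniqueness
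of pseudo-Anosov representatives \cite[Expos\'e~12]{FLP}, any two flat
structures in which a given class is affine with hyperbolic derivative are
equivalent. An affine class with non-hyperbolic derivative is not
pseudo-Anosov~\cite{Th}.
\item[(F3)] If the curves of two positive multitwists fill the surface, there
is a flat structure in which both are affine, with non-commuting positive
parabolic derivatives (Thurston \cite[\S6]{Th}). The sign of
$\pair{\cdot}{\cdot}$ is chosen so that right-handed twists are positive.
\end{enumerate}

\begin{lemma}\label{lem.inj}
Positive multitwists $x,x'\in\Aff X$ with $Dx=Dx'$ are equal.
\end{lemma}

\begin{proof}
The elements $x^{-j}x'^j$, $j\in\Z$, lie in the finite group $\ker D$. Two of
them coincide, so $x^j=x'^j$ for some $j>0$. Hence $x$ and $x'$ have the same
curves and the same exponents.
\end{proof}

\subsection{The flat surface of a product}\label{ss.support}
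Let $a,b\subset S$ be intersecting curves in minimal position. Let $F(a,b)$ be
the union of a regular neighborhood $U$ of $a\cup b$ and those components of
its complement that are disks with at most one marked point. Collapsing each
boundary circle of $F=F(a,b)$ to a marked point, we get a closed
surface~$\bar F$ filled by $a$ and~$b$.

The kernel of $\Map(F)\to\Map(S)$ consists of products of boundary twists
\cite[Theorem~3.18]{FM}. Hence a class $f\in\Map(S)$ supported in~$F$ has a
well defined image $\bar f\in\Map(\bar F)$. A twist about a non-peripheral
curve of~$F$ is determined by its image. We write $Df$ for $D\bar f$.

Thurston's flat structure $X(a,b)$ on~$\bar F$ consists of unit squares, one
for each point of $a\cap b$. They form a single horizontal cylinder with
core~$a$ and a single vertical cylinder with core~$b$. If $e_1,e_2$ is the
standard basis, then $DT_a=t_{e_1}^{\,i(a,b)}$ and $DT_b=t_{e_2}^{\,i(a,b)}$.
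So the index $q$ of $(DT_a^k,DT_b^l)$ is given by
\begin{equation}\label{eq.index}
q^2=kl\,i(a,b)^2 .
\end{equation}

\begin{lemma}\label{lem.support}
Let $f=T_a^kT_b^{\pm l}$, where $k,l\ge1$ and $a,b$ intersect. Then $f$ is not
a positive multitwist. The isotopy class of $F(a,b)$ and the equivalence class
of $X(a,b)$ depend on~$f$ only.
\end{lemma}

\begin{proof}
The trace of $Df$ is $2\mp q^2$. If the second exponent is negative or $q>2$,
then $\bar f$ is pseudo-Anosov. So $F$ is the only pseudo-Anosov piece in the
canonical decomposition of~$f$, and (F2) completes the proof.

In the remaining cases the second exponent is positive and
$kl\,i(a,b)^2\le4$. Let $\delta$ be the product of the Dehn twists about the
components of $\partial U$. The chain and lantern relations give the following
table.
\[
\begin{array}{cccl}
i(a,b)&U&\{k,l\}&\\[2pt]
1&\text{one-holed torus}&\{1,1\},\{1,2\},\{1,3\}&
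 f^6,\ f^4,\ f^3\text{, resp., equals }\delta\\
1&\text{one-holed torus}&\{1,4\},\{2,2\}&
 f^2=\delta T_\gamma^{-2},\ \delta T_\gamma^{-4}\text{, resp.}\\
2&\text{two-holed torus}&\{1,1\}&
 f^2=\delta\,(T_{\gamma_1}T_{\gamma_2})^{-4}\\
2&\text{four-holed sphere}&\{1,1\}&f=\delta T_\gamma^{-1}
\end{array}
\]
Here $\gamma,\gamma_1,\gamma_2\subset U$ are curves intersecting~$a$, and
$\gamma_1,\gamma_2$ are disjoint. Thus $f$ has no pseudo-Anosov piece. A power
of~$f$ is a multitwist in which the curves with positive exponents are exactly
the components of $\partial F$. So $f$ determines these curves, and $F$ is one
of the pieces into which they cut~$S$. It is the only piece containing a curve
moved by~$f$, because $f$ is supported in~$F$ and $f(b)=T_a^k(b)\ne b$. If $f$
were a positive multitwist, its curves would be components of $\partial F$, and
it would fix~$b$.

It remains to compare the flat structures. If $\bar F$ is a torus with at most
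one marked point or a sphere with four, all flat structures on it are
equivalent. Otherwise $\bar F$ is a torus with two marked points, and every
factorization of~$f$ belongs to the third row. Then $X=X(a,b)$ is
$\R^2/\langle(1,1),(1,-1)\rangle$, marked at the image of~$\Z^2$. The curves
$\gamma_1,\gamma_2$ are the cores of the two congruent cylinders in the
diagonal direction fixed by~$Df$. The map $\bar f$ fixes the marked points and
its linear part has trace~$-2$, so it interchanges $\gamma_1$ and~$\gamma_2$.

Let $f=T_cT_d$ be another factorization. The configurations $(a,b)$ and $(c,d)$
are homeomorphic, so $(c,d)=(\varphi a,\varphi b)$ for some
$\varphi\in\Map(\bar F)$. It suffices to show that $\varphi\in\Aff X$. The
class $\varphi$ commutes with~$\bar f$, hence preserves
$\{\gamma_1,\gamma_2\}$. The isometries $z\mapsto-z$ and $z\mapsto z+(1,0)$
preserve $a$ and~$b$, so they commute with~$\bar f$. Both interchange
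$\gamma_1,\gamma_2$, and only the second interchanges the marked points.
Composing with them, we may assume that $\varphi$ fixes both curves and both
points. Then $\varphi=T_{\gamma_1}^jT_{\gamma_2}^{j'}$. Commutation with
$\bar f$ forces $j=j'$, and $T_{\gamma_1}T_{\gamma_2}$ is affine.
\end{proof}

\subsection{The lattice of periods}\label{ss.lattice}
For a flat structure~$X$, let $\Lambda\subset\R^2$ be the group generated by
the holonomy vectors of the saddle connections between singular or marked
points. (On an unmarked torus we mark one point; this does not change the
mapping class group.) It is invariant under $D(\Aff X)$. For $X=X(a,b)$ it is a
subgroup of rank two in~$\Z^2$.

Whenever $\Lambda$ is a lattice, we can normalize $X$ within its equivalence
class so that $\Lambda=\Z^2$. Then $D(\Aff X)\subset\PSL(2,\Z)$. Let $N$ be the
area of the normalized surface. Call a primitive vector $u\in\Z^2$
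\emph{simple} if the closed geodesics parallel to~$u$ form a single cylinder,
dense in~$X$. Denote the core of this cylinder by~$c(u)$.

\begin{lemma}\label{lem.lattice}
If $u,v$ are simple, then $N\in\Z$, the twist $T_{c(u)}$ is affine with
derivative $t_u^N$, and $i(c(u),c(v))=N|\pair uv|$.
\end{lemma}

\begin{proof}
Measure the height of the cylinder by $|\pair u{\cdot}|$. Each saddle connection
crosses the cylinder an integral number of times, and some cross it once. So the
height generates $\pair u\Lambda=\Z$, and it equals~$1$. The core therefore has
holonomy $Nu$. This vector lies in~$\Lambda$, as the boundary of the cylinder
consists of saddle connections. Both formulas follow.
\end{proof}

By Lemma~\ref{lem.support}, the curves of \emph{every} factorization
$f=T_a^kT_b^{\pm l}$ with intersecting $a,b$ have the form $c(u),c(v)$ in one
and the same normalized surface.

\section{The classification of $2$-factorizations}\label{S.main}

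\subsection{Proof of Theorems~\ref{th.two} and~\ref{th.list}(1)}
\label{ss.two}
Suppose first that $f$ has a $2$-factorization with disjoint curves. Then $f$
is a positive multitwist, and by Lemma~\ref{lem.support} the curves of all its
$2$-factorizations are disjoint. As $f$ is not a twist, the factors are unique
up to order, and a Hurwitz move interchanges them.

Otherwise, Lemma~\ref{lem.support} provides one flat surface~$X$ on which the
factors of all $2$-factorizations of~$f$ are affine. The derivative takes them
to factorizations of~$Df$, of nonzero index, in the discrete group
$D(\Aff X)$. This map commutes with Hurwitz moves and is injective by
Lemma~\ref{lem.inj}. Hence it is injective on strong equivalence classes, and
Theorem~\ref{th.Fuchs} gives the bound.

Given two $2$-factorizations, apply to $(x_1,y_1,y_2^{-1},x_2^{-1})$ the Hurwitz
moves that Proposition~\ref{prop.descent} provides for the derivatives. The
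result is a tuple $(x,y,y'^{-1},x'^{-1})$, where $x,y,x',y'$ are affine twists
with $Dx=Dx'$ and $Dy=Dy'$. By Lemma~\ref{lem.inj}, $x=x'$ and $y=y'$. This
proves Theorem~\ref{th.list}(1). It also shows that both factorizations have
the exponents of $x$ and~$y$. Finally, $i(a,b)$ is determined by
\eqref{eq.index} and Lemma~\ref{lem.conic}(1).\qed

\subsection{Proof of Theorem~\ref{th.multi}}
Let $f=xy$ with $x,y$ positive multitwists. Their curves fill the surface, since
$f$ fixes no curve. By (F3) and (F2), the factors of all such factorizations are
affine in one flat structure, with non-commuting positive parabolic derivatives.
Now apply (F1), Lemma~\ref{lem.inj}, and Theorem~\ref{th.Fuchs} as above.\qed

\subsection{Proof of Theorem~\ref{th.weak}}
Suppose that $f$ has two strong classes and that conjugation by
$\varphi\in\Map(S)$ takes one to the other. Then $a,b$ intersect, and $q\ge2$ by
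Lemma~\ref{lem.small}. The class $\varphi$ commutes with~$f$, so it interchanges
the two strong classes. By Lemma~\ref{lem.support} it preserves $F$ and induces
an element of $\Aff X$.

The derivative of this element commutes with the hyperbolic or parabolic
element~$Df$. So it lies in the one-parameter group $\{h^t\}$, and it acts by a
rotation on the circle $C/\langle-1,h\rangle\cong\R/\Z$. A rotation
interchanging two points is a half-turn. In the notation of
subsection~\ref{ss.descent} this means that $u'=h^{1/2}u$. Hence $r=s$, and
\eqref{eq.Markov} becomes
\[
r^2(q+2)=q^2 .
\]
The traces $2-q^2$ and $2-r^2$ are integers by subsection~\ref{ss.lattice}. So
$q$ is rational, hence an integer, and $q+2$ divides $q^2$, hence~$4$. Therefore
$q=2$ and $r=s=1$.

One step of the descent now produces a pair of twists of index $q-rs=1$. The
descent stops there by Lemma~\ref{lem.small}, so these twists generate a group
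containing the original factors. They are affine conjugates of $T_a^k$ and
$T_b^l$, so their curves $c,d$ are cores of cylinders in simple directions. By
Lemma~\ref{lem.lattice}, the square of their index is $kl\,i(c,d)^2$. Thus
$k=l=i(c,d)=1$. Hence $a,b$ lie in a regular neighborhood of $c\cup d$, which is
a one-holed torus, and $i(a,b)=q=2$.

The converse is the example of \cite[Theorem~1.6]{DS}, see also
\cite[\S4]{Au}. If $a,b$ meet twice in a one-holed torus, there is a curve
$\gamma$ in it with $i(a,\gamma)=1$ and $b=T_\gamma^{\pm2}(a)$. The product
$T_aT_b$ is $T_\gamma^{-4}$ times a central element of the mapping class group
of that torus. Put $a_j=T_\gamma^{\pm j}(a)$; these curves are distinct in~$S$.
All pairs $(T_{a_j},T_{a_{j+2}})$ are conjugate $2$-factorizations of~$f$. A
Hurwitz move changes $j$ by~$2$, so they form two strong classes.\qed

\subsection{Elements admitting two $2$-factorizations}
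We prove Theorem~\ref{th.list}(2). Consider the four-punctured sphere
\[
\Pi=(\R^2\smallsetminus\Z^2)/\{z\mapsto\pm z+2\Z^2\},
\]
oriented clockwise. Given twists $x,y$, define an epimorphism
$\pi_1(\Pi)\to\langle x,y\rangle$ as follows. A path crossing the line
$\{j\}\times\R$ from left to right at height~$\eta$ picks up $x^\epsilon$ for
$j$ even and $y^\epsilon$ for $j$ odd, where
$\epsilon=(-1)^{\lfloor\eta\rfloor}$. A crossing in the opposite direction picks
up the inverse. This rule is invariant under the deck group. The lassoes from
the center of the unit square about the corners $(1,0)$, $(0,0)$, $(0,1)$,
$(1,1)$ form a geometric basis, and their images are $(y,x,x^{-1},y^{-1})$.

Every simple arc joining the punctures $(0,0)$ and $(1,0)$ is isotopic to the
projection of a segment from $(0,0)$ to $(n,p)$, with $n\ge1$ odd, $p$ even, and
$\gcd(n,p)=1$. Along this segment one reads the word~$W$. So a disk neighborhood
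of the arc carries the factorization $(x,WyW^{-1})$, and its boundary represents
$V_{p/n}(x,y)$.

Suppose that $f$ has inequivalent $2$-factorizations $(x_1,y_1)$ and
$(x_2,y_2)$. Then $kl\,i(a,b)^2\ge4$ by Lemma~\ref{lem.small}. By
subsection~\ref{ss.two}, for suitable twists $x,y$ the tuple
$(x_1,y_1,y_2^{-1},x_2^{-1})$ is the image of some geometric basis of
$\pi_1(\Pi)$. Its first two lassoes surround the two punctures with positive
monodromy. Hence $f$ is conjugate in $\langle x,y\rangle$ to some
$V_{p/n}(x,y)$, and we absorb the conjugation in $x,y$. By
Proposition~\ref{prop.descent}, the index of $(Dx,Dy)$ is less than~$q$. So
$f\ne xy$, that is, $n\ge3$.

Conversely, let $f=V_{p/n}(x,y)$ with $n\ge3$, and let $kl\,i(a,b)^2\ge4$. The
curves of $x$ and $y$ intersect, as otherwise $f=xy$ would be a positive
multitwist. The complement of the disk considered above contains the two
punctures with negative monodromy, so it gives a second $2$-factorization
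of~$f$. By van Kampen's theorem the four factors generate $\langle x,y\rangle$.
If the two factorizations were strongly equivalent, we would have
\begin{equation}\label{eq.groups}
\langle x,WyW^{-1}\rangle=\langle x,y\rangle .
\end{equation}
Take derivatives in the flat structure defined by the curves of $x$ and~$y$.

If $(Dx,Dy)$ has index at least~$2$, then $x,y$ are free generators. The word
$W$ begins with $y^{\pm1}$ and ends with $x^{\pm1}$. So nothing cancels in an
alternating product of nontrivial words $x^j$ and $Wy^{j'}W^{-1}$, and no such
product equals~$y$. This contradicts~\eqref{eq.groups}.

If the index is less than~$2$, the two curves meet once, and $D$ is the action
on the homology of a one-holed torus, modulo $\pm1$. The element $D(xy)$ is
nontrivial and of finite order. On the other hand, by Theorem~\ref{th.two}, the
derivatives of $x$ and $WyW^{-1}$ have index $\sqrt{kl}\,i(a,b)\ge2$. So they
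generate a free group, again contradicting~\eqref{eq.groups}.\qed

\begin{remark}
Let $x,y$ be Dehn twists about curves with intersection number at least two.
Then $x$ and $WyW^{-1}$ generate a free group of rank two, so their curves also
have intersection number at least two. Hence the bound of Theorem~\ref{th.two}
is attained, with $k=l=1$, on every surface containing two intersecting curves.
\end{remark}

\subsection{Proof of Theorem~\ref{th.mixed}}
Put $K=kN$ and $K'=lN$. By Lemmas~\ref{lem.inj}, \ref{lem.support},
and~\ref{lem.lattice}, it suffices to count the factorizations
\[
g=PQ^{-1},\qquad P=t_u^K,\quad Q=t_v^{K'},
\]
of a given $g\in\PSL(2,\Z)$, with $u,v\in\Z^2$ primitive and independent, up to
conjugation by powers of~$g$. (Conjugation by~$g^{\pm1}$ is a double Hurwitz
move.) The trace $2+KK'\pair uv^2$ determines $|\pair uv|$.

Suppose that $|\pair uv|=1$. Then any two factorizations are conjugate in
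$\PSL(2,\Z)$, necessarily by an element commuting with~$g$. The cyclic word of
$g^{\pm1}$ in the two elementary matrices is $R^KL^{K'}$, up to interchanging
the letters. It is not a proper power, so $g$ generates its centralizer. Hence
there is one class.

Suppose that $|\pair uv|\ge2$. We use the trivalent tree dual to the Farey
tessellation. Its regions and the function $w$ are as in
subsection~\ref{ss.tree}, with $w=\pm1$ at the vertices. The elements $P$ and
$Q$ translate the disjoint lines $\partial\Omega_P$ and $\partial\Omega_Q$ by
$K$ and~$K'$. Let $[y,y']$ be the shortest path from the first line to the
second, of length $\beta\ge1$. The path
\[
Py'\to Py\to y\to y'\to Qy'
\]
is a fundamental segment of the axis $\gamma$ of $g^{-1}=QP^{-1}$. Its length
$n=K+K'+2\beta$ depends on~$g$ only. Identify $\gamma$ with~$\R$, the vertices
being the integers, and let $c$ be the midpoint of $[Py,y]$. The region
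$\Omega_P$ lies to the left of~$\gamma$ at~$c$, so $c\bmod n$ determines the
class of the factorization. The region $\Omega_Q$ lies to the right of~$\gamma$
at $c+n/2$.

For $t\in K/2+\Z$, taken modulo~$n$, we have
\[
w(c+t)+w(c-t)=
\begin{cases}
-2&\text{if $|t|<K/2$ or $|t-n/2|=K'/2$},\\
\phantom{-}2&\text{if $|t|=K/2$ or $|t-n/2|<K'/2$},\\
\phantom{-}0&\text{otherwise}.
\end{cases}
\]
The last line holds because $P$ maps $[y,y']$ onto $[Py,Py']$, reversing the
direction. Let $\omega=2\pi/n$ and
$\hat w=\sum_{j\bmod n}w(j)e^{\mathrm i\omega j}$. Multiplying by
$e^{\mathrm i\omega t}$ and summing over~$t$, we get
\begin{equation}\label{eq.Fourier}
\operatorname{Re}\bigl(\hat w\,e^{-\mathrm i\omega c}\bigr)=-\nu_K-\nu_{K'},
\qquad
\nu_K=\cot\frac\omega2\,\sin\frac{K\omega}2-3\cos\frac{K\omega}2 .
\end{equation}
If $\nu_K+\nu_{K'}\ne0$, this equation has at most two solutions $c\bmod n$.

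With $\theta=(K+K')\omega/4$ we have
\[
\nu_K+\nu_{K'}=2\cos\frac{(K-K')\omega}4
\Bigl(\cot\frac\omega2\,\sin\theta-3\cos\theta\Bigr),
\]
and the first factor is nonzero. In terms of the roots of unity
$\zeta=e^{\mathrm i\omega}$ and $\xi=e^{2\mathrm i\theta}$, the second factor
vanishes if and only if
\[
\xi\zeta-1=2(\xi-\zeta).
\]
A root of unity congruent to~$1$ modulo~$2$ in the ring of algebraic integers is
$\pm1$. As $\xi\zeta=e^{\pi\mathrm i(K+K'+2)/n}$ and $K+K'+2\le n$, it follows
that $\xi\zeta=-1$ and $\beta=1$. The equation then gives
$\zeta+\zeta^{-1}=1$. So $n=6$ and $K+K'=4$.

For $K=1$, $2$, $3$, a period of~$w$ is
\[
({+}{+}{-}{+}{+}{-}),\qquad({+}{-}{+}{-}{+}{-}),\qquad({+}{-}{-}{+}{-}{-}),
\]
respectively. The point $c$ is the center of a block $++$, $+-+$, or $+--+$,
respectively. This leaves two, three, and two positions. Thus there are at most
three classes, and three are possible only if $kN=lN=2$.

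Finally, let $x,y,z$ be the three interior Dehn twists in the lantern relation
on a four-holed sphere, so that $xyz$ is central. Then
\[
xyx^{-1}y^{-1}=x\cdot(yxy^{-1})^{-1}=(xyx^{-1})\cdot y^{-1}
=(z^{-1}yzy^{-1}z)\cdot z^{-1}.
\]
The three curves separate the boundary components in three different ways. So
$x,y,z$ are pairwise non-conjugate, and the three factorizations are not even
weakly equivalent.\qed

\subsection{Further observations}
Lemma~\ref{lem.conic} also gives an existence criterion, up to the finite group
$\ker D$.

\begin{proposition}
Let $f$ be a pseudo-Anosov class on a closed surface with marked points, and let
$X$ be its flat structure. Let $g\in\SL(2,\R)$ be the lift of~$Df$ with negative
trace, and put $q=\sqrt{2-\tr g}$. The coset $f\cdot\ker D$ contains a product
of two Dehn twists if and only if $\Lambda$ is a lattice and, after
normalization, there are simple vectors $u,v$ with
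\[
N\pair uv=q,\qquad u-g^{-1}u=qv .
\]
\end{proposition}

\begin{proof}
If $T_aT_b$ lies in the coset, it is pseudo-Anosov, and $X$ is equivalent to
$X(a,b)$ by~(F2). So $\Lambda$ is a lattice and $a=c(u)$, $b=c(v)$ for some
simple vectors with $\pair uv>0$. By Lemma~\ref{lem.conic}, applied to
$\sqrt N\,u$ and $\sqrt N\,v$, the two equations say exactly that
$t_u^Nt_v^N=g$. In view of Lemma~\ref{lem.lattice}, this proves both
implications.
\end{proof}

\begin{remark}
Theorem~\ref{th.two} has no analogue for three factors. On a three-holed torus,
the star relation gives a factorization
$T_{b_1}T_{b_2}T_{b_3}=\delta\,(T_{a_1}T_{a_2}T_{a_3})^{-3}$, where $\delta$ is
central and $a_1,a_2,a_3$ are disjoint, see \cite[\S3]{BV}. The classes
$a_1,a_2,a_3,b_2$ form a basis of the first homology. Following~\cite{BV},
conjugate the factorization by~$T_{a_1}^j$. The product does not change, whereas
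the span of the three curves becomes
$\langle b_2\pm ja_1,\ a_1+a_2+a_3\rangle$. This span is preserved by Hurwitz
moves, so there are infinitely many strong classes.
\end{remark}

We do not know whether the bound in Theorem~\ref{th.mixed} persists when the
exponents vary, or for multitwists of opposite signs.

\section{Geometric applications}\label{S.appl}

\subsection{Braids}
The case $n=3$, $k=l=1$ of the next statement is contained in \cite{DS} and
\cite{O1}.

\begin{corollary}\label{cor.braid}
For any $n\ge3$ and $k,l\ge1$, an element of $\BG n$ has at most two strong
equivalence classes of factorizations into a conjugate of $\sigma_1^k$ and a
conjugate of~$\sigma_1^l$. In particular, a braid with exponent sum two has at
most two Hurwitz orbits of quasipositive factorizations.
\end{corollary}

\begin{proof}
The Birman--Hilden homomorphism \cite[\S9.4]{FM} embeds $\BG n$ in the mapping
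class group of the double covering of the disk branched at $n$ points, and it
takes half-twists to Dehn twists. An injective homomorphism keeps different
strong classes apart. Apply Theorem~\ref{th.two} and the comment following it.
\end{proof}

\subsection{Lefschetz fibrations}
Consider relatively minimal Lefschetz fibrations, possibly achiral, over the
disk or the sphere, with closed fibers of genus at least two and one critical
point in each singular fiber. Their isomorphism classes correspond to the weak
equivalence classes of their monodromy factorizations \cite[Chapter~8]{GS}. So
Theorems~\ref{th.two} and~\ref{th.list}(1) have the following consequence.

\begin{corollary}
In every genus, at most two Lefschetz fibrations over the disk with two singular
fibers have a given boundary monodromy. Every achiral Lefschetz fibration over
the sphere with two positive and two negative singular fibers is the double of a
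Lefschetz fibration over the disk with two singular fibers.\qed
\end{corollary}

\end{document}
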